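\documentclass{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,esint,enumitem}
\usepackage[left=3cm,right=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\e}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}^1}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\fl}[1]{\|#1\|_{\mathrm{flat}}}
\setlist[enumerate]{label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{Plasticity and Fracture as $\mathbf{\Gamma}$-Limits of a Two-Dimensional Dislocation Energy:\\ the Full Range of Core Penalizations}
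\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The core-radius energy of straight parallel edge dislocations is studied with no separation of the dislocations and with an arbitrary weight $\kappa_\e\ge0$ on the core penalization. For $\kappa_\e=1$, Ginster derived strain-gradient plasticity in the critical regime. Here the $\Gamma$-limit is computed for every weight, and necessary and sufficient conditions for compactness are given. As the weight decreases, the plastic term is reduced by an explicit factor, vanishes, and is then replaced by Griffith's fracture energy. The main tool is a Korn inequality for strains with lattice-valued circulations whose constants do not depend on the number of cores.
\end{abstract}
\noindent\textbf{\textit{Keywords:}} $\Gamma$-convergence, plasticity, dislocations, fracture, Korn's inequality\\
\textbf{\textit{Mathematics Subject Classification:}} 49J45, 74C05, 74R10

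\section{Introduction}

Plastic slip in metals is carried by dislocations. A standard route to macroscopic plasticity treats the crystal as an elastic continuum and keeps track of each dislocation. For straight parallel edge dislocations the problem is planar. The dislocations form a measure $\mu=\sum_i\xi_i\delta_{x_i}$ with Burgers vectors $\xi_i$ in a lattice, the strain $\beta$ has the circulations prescribed by $\mu$, and the energy is
\begin{equation}\label{eq:energy}
\int_{\Omega\setminus\bigcup_iB_\e(x_i)}\tfrac12\mathcal C\beta:\beta\,dx+\kappa_\e|\mu|(\Omega).
\end{equation}
The discs of radius $\e$ are the cores, and the last term is the core penalization.

Garroni, Leoni and Ponsiglione \cite{GLP} consider $\kappa_\e=0$ and well-separated dislocations. At the critical energy scale $|\log\e|^2$ they obtain the strain-gradient model
\begin{equation}\label{eq:sgp}
\int_\Omega\tfrac12\mathcal C\beta:\beta\,dx+\int_\Omega\varphi\Big(\frac{d\mu}{d|\mu|}\Big)d|\mu|,\qquad\curl\beta=\mu .
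\end{equation}
With $\kappa_\e=1$, the separation was removed by De Luca, Garroni and Ponsiglione \cite{DGP} at the scale $|\log\e|$ and by Ginster \cite{Gi} at the critical scale. Other work treats nonlinear elasticity \cite{MSZ,ADPP}, lattice models \cite{ADLPP}, fractional regularizations \cite{ACFS} and the supercritical regime \cite{FPP}.

In Ginster's theorem the core penalization replaces the separation assumption. It does not appear in the limit, but it bounds the number of dislocations by $C|\log\e|^2$, and the proof starts from this bound. In this paper we determine exactly how much penalization is needed and what the limit is in all other cases. To our knowledge this has not been done before.

The weight enters as follows. A curve can be covered by cores of alternating signs at a cost of order $\kappa_\e/\e$ per unit length, and it then acts as a crack. For $\kappa_\e<1$, a circular crack of radius $\ell=\e/\kappa_\e$ around a dislocation has bounded cost and removes the self-energy below the scale $\ell$. This is Frank's mechanism for hollow cores \cite{Frank}. At the critical scale we obtain the following limits.
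\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l}
weight & $\Gamma$-limit\\\hline
$\kappa_\e\gg|\log\e|$ & elastic energy, with $\curl\beta=\mu=0$\\
$\kappa_\e\approx|\log\e|$ & \eqref{eq:sgp} with a larger density\\
$\e|\log\e|^2\ll\kappa_\e=\e^{1-\theta+o(1)}\ll|\log\e|$ & \eqref{eq:sgp} with density $\theta\varphi$, $0\le\theta\le1$\\
$\kappa_\e\approx\e|\log\e|^2$ & elastic energy plus crack length\\
$0\le\kappa_\e\ll\e|\log\e|^2$ & elastic energy, with $\mu$ and $\beta$ unrelated
\end{tabular}
\end{center}
At this scale the strains are compact exactly when $\kappa_\e\ge\e^{1-\theta}$ for some $\theta>0$, and the measures exactly when $\kappa_\e\gg\e^{1/2}|\log\e|^{3/2}$. We also treat other energy scales. In particular, at the scale $\log^2(\kappa_\e/\e)$ the limit \eqref{eq:sgp} and the compactness of the strains hold for all $\e\ll\kappa_\e\le1$.

The closest results in this direction concern circle-valued maps with a penalized jump set \cite{DSV,CDS}. There the energy controls the full gradient, so the ball construction of Jerrard \cite{Je} and Sandier \cite{Sa} works for any number of balls. In \eqref{eq:energy} only the symmetric part of $\beta$ is controlled, and Korn's constant degenerates on thin annuli. In \cite{DGP,Gi} thin annuli are avoided by counting mergings, but now the number of cores may be a power of $1/\e$. We therefore regard the displacement as a map into a torus and prove a Korn inequality which sees only the sum of the radii of the cores (Proposition \ref{prop:korn}). It reduces the number of holes to the order of the energy, after which the counting of \cite{Gi} applies.

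The setting and the results are given in Sections \ref{sec:setting} and \ref{sec:outline}. Section \ref{sec:prelim} collects known tools. The key estimates are proved in Section \ref{sec:key}, compactness in Section \ref{sec:comp}, and $\Gamma$-convergence in Sections \ref{sec:liminf} and \ref{sec:limsup}. Section \ref{sec:sharp} shows that the compactness conditions are necessary.

\subsection{Setting of the Problem}\label{sec:setting}

Let $\Omega\subseteq\R^2$ be a bounded, simply connected Lipschitz domain. Let $\bS=\Z b_1+\Z b_2$ with $b_1,b_2$ linearly independent, and let $b_0$ be the least length of a nonzero vector of $\bS$. The symmetric tensor $\mathcal C$ satisfies $c|M_\sym|^2\le\mathcal CM:M\le C|M_\sym|^2$ with $c>0$. We write
\[
\cE(\beta,U)=\int_U\tfrac12\mathcal C\beta:\beta\,dx,\qquad\cE(\beta)=\cE(\beta,\Omega).
\]

Let $\mu=\sum_i\xi_i\delta_{x_i}$ be a finite sum with distinct $x_i\in\Omega$ and $\xi_i\in\bS\setminus\{0\}$. Its \emph{cores} are the closed discs $\overline B_\e(x_i)$, and $K$ denotes their union. As in \cite{Gi}, the pair $(\mu,\beta)$ is \emph{admissible} if $\beta\in L^2(\Omega;\R^{2\times2})$ vanishes on $K$, is curl-free in $\Omega\setminus K$, and has circulation $\mu(U)$ along $\partial U$ for every smooth open $U\Subset\Omega$ with $\partial U\cap K=\emptyset$.

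We fix a sequence $\e\to0$, weights $\kappa_\e\ge0$ and normalizations $N_\e$ with
\begin{equation}\label{eq:N}
N_\e\to\infty,\qquad\e N_\e\to0 .
\end{equation}
We usually write $\kappa$ and $N$. On $\mathcal M(\Omega;\R^2)\times L^2(\Omega;\R^{2\times2})$ define
\[
F_\e(\mu,\beta)=\begin{cases}N^{-2}\big(\cE(\beta)+\kappa|\mu|(\Omega)\big)&\text{if $(\mu,\beta)$ is admissible},\\+\infty&\text{otherwise.}\end{cases}
\]
The functional of \cite{Gi} is the case $\kappa=1$, $N=|\log\e|$. We assume that the limits
\begin{equation}\label{eq:param}
\theta=\lim\frac{\log^+(\kappa/\e)}{N},\qquad\lambda=\lim\frac\kappa N,\qquad g=\lim\frac{b_0\kappa}{2\e N^2}
\end{equation}
exist in $[0,\infty]$, which is always true along a subsequence. By \eqref{eq:N}, $g<\infty$ implies $\theta=\lambda=0$.

For a family $\cB$ of closed discs, $[\cB]$ is their union and $r(\cB)$ is the sum of their radii. A disc $B$ has center $x_B$ and radius $\rho_B$. For a finite measure $\mu$ put
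\[
G\mu(x)=\frac1{2\pi}\int_\Omega d\mu(y)\otimes\frac{(x-y)^\perp}{|x-y|^2}.
\]
Then $G\mu\in L^q(\Omega)$ for $q<2$, and $\curl G\mu=\mu$. If $(\mu,\beta)$ is admissible, then $\beta-G\mu$ is a gradient in $\Omega\setminus K$, since all its circulations vanish.

\subsection{Outline}\label{sec:outline}

The flat norm $\fl\mu$ of a distribution is the supremum of $\langle\mu,\phi\rangle$ over all $1$-Lipschitz $\phi\in C_c^\infty(\Omega;\R^2)$. Note that $\fl{\curl\beta}\le C\|\beta\|_{L^1}$. We use the convergence of \cite{Gi}.

\begin{definition}\label{def:conv}
The pairs $(\mu_\e,\beta_\e)$ converge to $(\mu,\beta)$ if $\fl{\mu_\e/N-\mu}\to0$ and $\beta_\e/N\rightharpoonup\beta$ in $L^2(\Omega;\R^{2\times2})$.
\end{definition}

The limit involves a density $\varphi_{\theta,\lambda}$, defined in \eqref{eq:phi}, with $\varphi_{\theta,0}=\theta\varphi$. We abbreviate $\int\Phi(d\mu/d|\mu|)\,d|\mu|$ by $\int\Phi(d\mu)$. The limit also involves the crack length
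\[
\mathcal L(\mu,\beta)=\inf\big\{\cH(J_u):\ u\in GSBV(\Omega)^2,\ \nabla u=\beta-G\mu\big\},\qquad\inf\emptyset=\infty .
\]
Here $u\in GSBV(\Omega)^2$ means that the truncations of both components lie in $SBV_{loc}(\Omega)$, $\nabla u$ is the approximate gradient, and $J_u$ is the union of the jump sets of the truncations; see \cite{AFP}. Set
\[
F(\mu,\beta)=\cE(\beta)+\begin{cases}
\int_\Omega\varphi_{\theta,\lambda}(d\mu)&\text{if }g=\infty\text{ and }\curl\beta=\mu,\\
+\infty&\text{if }g=\infty\text{ and }\curl\beta\ne\mu,\\
g\,\mathcal L(\mu,\beta)&\text{if }0<g<\infty,\\
0&\text{if }g=0 .
\end{cases}
\]
The third case is Griffith's energy with toughness $g$ for a body with plastic strain $-G\mu$.

\begin{theorem}\label{thm:gamma}
For all $\kappa_\e\ge0$ and $N_\e$ as in \eqref{eq:N} and \eqref{eq:param}, the functionals $F_\e$ $\Gamma$-converge to $F$ with respect to the convergence of Definition \ref{def:conv}.
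\end{theorem}

The strains are compact exactly when the plastic term is present in the limit.

\begin{theorem}\label{thm:comp}
Assume \eqref{eq:N} and \eqref{eq:param}.
\begin{enumerate}
\item Let $\theta+\lambda>0$ and $\sup_\e F_\e(\mu_\e,\beta_\e)<\infty$. Along a subsequence there are skew-symmetric matrices $W_\e$, finite families $\cZ_\e$ of discs covering the cores with $r(\cZ_\e)\to0$, and $\beta\in L^2(\Omega;\R^{2\times2})$ such that
\begin{equation}\label{eq:conv}
\frac{\beta_\e-W_\e}{N}\,\1_{\Omega\setminus[\cZ_\e]}\rightharpoonup\beta\quad\text{in }L^2_{loc}(\Omega;\R^{2\times2})
\end{equation}
and $(\beta_\e)_\sym/N\rightharpoonup\beta_\sym$ in $L^2(\Omega;\R^{2\times2})$. Moreover, $\mu=\curl\beta$ is a finite measure, and $\liminf F_\e(\mu_\e,\beta_\e)\ge F(\mu,\beta)$ along this subsequence.
\item If in addition $\kappa^2/(\e N^3)\to\infty$, then $\fl{\mu_\e/N-\mu}\to0$ along this subsequence.
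\item Both conditions are necessary. If $\theta=\lambda=0$, there is a sequence with $F_\e(\mu_\e,\beta_\e)\to0$ and $\fl{\mu_\e/N}\to\infty$ for which \eqref{eq:conv} cannot be achieved along any subsequence. If $\kappa^2\le C\e N^3$, there is a sequence of bounded energy for which no subsequence of $\mu_\e/N$ converges to a measure in the flat norm.
\end{enumerate}
\end{theorem}

\begin{remark}
For $N=|\log\e|$, the limit is \eqref{eq:sgp} if and only if $\theta=1$ and $\lambda=0$, that is, $\e^{o(1)}\le\kappa\ll|\log\e|$. The case $\kappa=1$ is \cite[Theorem 1.1]{Gi}. For $\e\ll\kappa\le1$ and $N=\log(\kappa/\e)$ one also has $\theta=1$ and $\lambda=0$, however slowly $\kappa/\e$ diverges.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

\subsection{The Self-Energy}

The \emph{modulus} of an annulus is the logarithm of the ratio of its radii. The next statement is taken from \cite[Section 4, in particular Corollary 6 and Remark 7]{GLP}; see also \cite[Proposition 2.1]{Gi}.

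\begin{proposition}
For $\xi\in\R^2$ there is a $(-1)$-homogeneous field $\eta_\xi$ with $|\eta_\xi(x)|\le C|\xi|/|x|$, $\curl\eta_\xi=\xi\delta_0$ and $\operatorname{div}\mathcal C\eta_\xi=0$. The function $\psi(\xi)=\int_{\partial B_1}\frac12\mathcal C\eta_\xi:\eta_\xi\,d\cH$ is comparable to $|\xi|^2$. If $\beta\in L^2$ is curl-free with circulation $\xi$ on an annulus $A$ of modulus $\tau$, then $\cE(\beta,A)\ge\tau\psi(\xi)-C|\xi|^2$.
\end{proposition}

We use the last inequality in the form
\begin{equation}\label{eq:annulus}
\cE(\beta,A)\ge(\tau-C_0)_+\,\psi(\xi).
\end{equation}

\begin{definition}
For $\theta,\lambda\in[0,\infty)$ let
\begin{equation}\label{eq:phi}
\varphi_{\theta,\lambda}(\xi)=\inf\Big\{\sum_{j=1}^mt_j\big(\theta\psi(\xi_j)+\lambda|\xi_j|\big):\ \sum_{j=1}^mt_j\xi_j=\xi,\ m\in\mathbb N,\ t_j\ge0,\ \xi_j\in\bS\Big\}.
\end{equation}
If $\theta$ or $\lambda$ is infinite, let $\varphi_{\theta,\lambda}(0)=0$ and $\varphi_{\theta,\lambda}=\infty$ elsewhere.
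\end{definition}

The density in \eqref{eq:sgp} is $\varphi=\varphi_{1,0}$. The function $\varphi_{\theta,\lambda}(\xi)$ is convex and $1$-homogeneous in $\xi$, and nondecreasing and $1$-homogeneous in $(\theta,\lambda)$. Also $\varphi_{0,\lambda}(\xi)=\lambda|\xi|$ and $\varphi_{\theta,\lambda}(\xi)\ge(c\theta+\lambda)|\xi|$. It follows that $\varphi_{\theta',\lambda'}\uparrow\varphi_{\theta,\lambda}$ as $\theta'\uparrow\theta$ and $\lambda'\uparrow\lambda$.

\subsection{The Ball Construction and the Filling of Holes}

Let $\cB$ consist of $n$ closed discs. In the ball construction \cite{Je,Sa}, two discs that meet are merged into one disc which contains both and whose radius is the sum of their radii. Disjoint discs grow about their centers, with radii proportional to $e^t$. This gives disjoint families $\cB(t)$, $t\ge0$, whose unions increase and contain $[\cB]$, with $r(\cB(t))=e^tr(\cB)$. There are at most $n$ mergings. Up to a given time each disc sweeps out an annulus during its lifetime. These annuli are disjoint, and there are at most $2n$ of them. Hence, for $h\ge0$,
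\begin{equation}\label{eq:coarea}
\int_0^T\sum_{B\in\cB(t)}\rho_B\int_{\partial B}h\,d\cH\,dt\le\int_{[\cB(T)]\setminus[\cB]}h\,dx .
\end{equation}

Extensions of the following kind are used in \cite{DGP,MSZ,Gi}.

\begin{lemma}\label{lem:fill}
Let $\beta\in L^2$ be curl-free with circulation $\xi$ on an annulus $A$ of modulus $\tau$.
\begin{enumerate}
\item For almost every concentric circle $\partial B\subseteq A$ and every skew-symmetric $W$, the number $I=\rho_B\int_{\partial B}|\beta-W|^2d\cH$ satisfies $|\xi|^2\le2\pi I$. In particular $\tau|\xi|^2\le2\pi\int_A|\beta|^2$. Moreover, $\beta$ can be redefined in $B$ so that
\[
\int_B|\beta-W|^2\le CI\qquad\text{and}\qquad\curl\beta=\xi\,\1_B/|B|\ \text{ in }A\cup B.
\]
\item If $\tau\le1$, then $|\xi|\le C\tau^{-2}\|\beta_\sym\|_{L^2(A)}$, and $B$ and $W$ in (i) can be chosen with $I\le C(\tau)\int_A|\beta_\sym|^2$.
\end{enumerate}
\end{lemma}

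We refer to the redefinition in (i) as \emph{filling} $B$.

\begin{proof}
Let $A$ be centered at $0$. The first inequality is the Cauchy--Schwarz inequality on $\partial B$. On $A$ we have $\beta-W-G(\xi\delta_0)=\nabla v$ with $v\in H^1$. For almost every circle the trace of $v$ lies in $H^1(\partial B)$, and its tangential derivative $v'$ satisfies $\rho_B\int_{\partial B}|v'|^2\le CI$. The harmonic extension $\tilde v$ of this trace has $\int_B|\nabla\tilde v|^2\le CI$. In $B$ we take the field $W+\xi\otimes x^\perp/(2\pi\rho_B^2)+\nabla\tilde v$.

For (ii), scale the outer radius to $1$. Given a unit vector $p$, choose $\chi\in C_c^\infty(B_1)$ with $\nabla^\perp\chi=p$ near the inner disc and $|\nabla^2\chi|\le C\tau^{-2}$. Integration by parts gives $|\xi\cdot p|=|\int_A\beta:\nabla^\perp\nabla^\perp\chi|$. The matrix $\nabla^\perp\nabla^\perp\chi$ is symmetric, so the bound on $\xi$ follows. Korn's inequality for the gradient $\beta-G(\xi\delta_0)$ now gives $W$ with $\int_A|\beta-W|^2\le C(\tau)\int_A|\beta_\sym|^2$. The circle is chosen by averaging.
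\end{proof}

\subsection{Two Korn Inequalities}

\begin{proposition}[{\cite[Theorem 11]{GLP}}]\label{prop:GLP}
Let $U$ be a bounded, simply connected Lipschitz domain. If $\beta\in L^1(U;\R^{2\times2})$ and $\curl\beta$ is a finite measure, then for some skew-symmetric $W$
\[
\|\beta-W\|_{L^2(U)}\le C(U)\big(\|\beta_\sym\|_{L^2(U)}+|\curl\beta|(U)\big).
\]
\end{proposition}

\begin{proposition}[{\cite[Theorem 1.2]{CFI}, see also \cite{CCS}}]\label{prop:CFI}
Let $Q$ be a square and $v\in SBV(Q;\R^2)$ with $\nabla v\in L^2$ and $\cH(J_v)<\infty$. There are a skew-symmetric $W$ and a set $\omega\subseteq Q$ with perimeter in $\R^2$ at most $C\cH(J_v)$ such that
\[
\int_{Q\setminus\omega}|\nabla v-W|^2\le C\int_Q|(\nabla v)_\sym|^2 .
\]
The constant $C$ is universal.
\end{proposition}

Up to a null set, $\omega$ is covered by countably many discs of total radius at most $C\cH(J_v)$. Indeed, each point of density one is the center of a disc in which $\omega$ has density $\frac12$. The relative isoperimetric inequality and Vitali's covering lemma then give the cover.

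\section{Proofs of the Main Results}

\subsection{The Main Ingredients for Compactness}\label{sec:key}

We call $\beta\in L^2(V;\R^{2\times2})$ \emph{quantized} on the open set $V$ if there is a map $u:V\to\R^2/\bS$ which is locally the projection of an $H^1$ function with gradient $\beta$. An admissible strain is quantized on $\Omega\setminus K$, because $G(\xi\delta_0)=\nabla(\xi\arg(x)/2\pi)$. We write $\|\cdot\|_\bS$ and $\|\cdot\|_\Z$ for the distances to $\bS$ and $\Z$. A \emph{rigid motion} is an affine map with skew-symmetric gradient. Squares are open and parallel to the axes, and $LQ$ is the dilation of $Q$ by the factor $L$ about its center.

We begin with a Korn--Poincar\'e inequality modulo $\bS$. For $\R^n$-valued maps with a small jump set such inequalities are proved by slicing in \cite{CCF}. In the torus, slicing leads to an almost additive function, which we treat in the spirit of \cite{Hy,BLR}.

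\begin{lemma}\label{lem:KP}
There are $L_0\ge1$ and $C$, depending only on $\bS$, with the following property. Let $Q$ be a square of side $s$ and $\cB$ a finite family of discs. Let $\beta=\nabla u$ be quantized on $L_0Q\setminus[\cB]$, and set $u=0$ on $[\cB]$. Then there is a rigid motion $a$ with
\[
\fint_Q\|u-a\|_\bS\,dx\le\frac Cs\Big(\int_{L_0Q\setminus[\cB]}|\beta_\sym|\,dx+r(\cB)\Big).
\]
\end{lemma}

\begin{proof}
By scaling let $s=1$, and let $\eta$ be the expression in brackets. The left side is bounded, so we may assume that $\eta$ is small.

\medskip\noindent\textbf{Step 1.} \emph{Slicing in three directions.}
Let $k_1,k_2$ be the basis dual to $b_1,b_2$. Choose a map $x(y)=x_0+c(y_1k_1+y_2k_2)$ and a number $L_0$, with $c$ and $L_0$ depending only on $\bS$, such that $Q\subseteq x((0,1)^2)$ and $x((0,3)^2)\subseteq L_0Q$. Put $v_i(y)=k_i\cdot u(x(y))\in\R/\Z$. Off the discs, $\partial_jv_i=c\,k_i\cdot\beta k_j$. Thus
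\[
|\partial_1v_1|+|\partial_2v_2|+|(\partial_1+\partial_2)(v_1+v_2)|\le C|\beta_\sym| .
\]
In each direction, the lines whose image meets a disc have measure at most $Cr(\cB)$. So the oscillation of $v_1$ on horizontal lines in $(0,3)^2$, integrated over these lines, is at most $C\eta$. The same holds for $v_2$ on vertical lines and for $v_1+v_2$ on diagonal lines.

The first two facts give $f_1,f_2:(0,3)\to\R/\Z$ with
\begin{equation}\label{eq:f}
\int_{(0,3)^2}\|v_1(y)-f_1(y_2)\|_\Z+\|v_2(y)-f_2(y_1)\|_\Z\,dy\le C\eta .
\end{equation}
Write $\Delta_zf(t)=f(t+z)-f(t)$. The third fact then gives, for \emph{every} $z\in[0,1]$,
\begin{equation}\label{eq:pexider}
\int_0^2\!\!\int_0^2\|\Delta_zf_1(t)+\Delta_zf_2(t')\|_\Z\,dt\,dt'\le C\eta .
\end{equation}

\noindent\textbf{Step 2.} \emph{An almost additive function.}
By \eqref{eq:pexider}, $\Delta_zf_1$ is within $C\eta$ of a constant in $L^1(0,2)$. Hence the function $z\mapsto\fint_0^2e^{2\pi i\Delta_zf_1}dt$ has absolute value at least $1-C\eta$. It is continuous, by continuity of translations in $L^1$. Let $2\pi w(z)$ be its continuous argument with $w(0)=0$. Then
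\begin{equation}\label{eq:w}
\int_0^2\|\Delta_zf_1-w(z)\|_\Z+\|\Delta_zf_2+w(z)\|_\Z\,dt\le C\eta\qquad\text{for all }z\in[0,1].
\end{equation}
Let $z,z'\ge0$ and $z+z'\le1$. We use the identity $\Delta_{z+z'}f_1(t)=\Delta_zf_1(t+z')+\Delta_{z'}f_1(t)$ for $t\in(0,1)$. With \eqref{eq:w} it shows that $w(z+z')-w(z)-w(z')$ is within $C\eta$ of an integer. This expression is continuous and vanishes at the origin, so its absolute value is at most $C\eta$.

The same bound holds for $p(z)=w(z)-w(1)z$, and $p(1)=0$. Let $M=\max|p|$. For $z\le\frac12$ we get $2|p(z)|\le M+C\eta$. For $z\ge\frac12$ we get $|p(z)|\le|p(1-z)|+C\eta$. Therefore $M\le3C\eta$, and \eqref{eq:w} holds with $w(1)z$ in place of $w(z)$.

Integrating in $z$, we find that $f_1(t)-w(1)t$ and $f_2(t)+w(1)t$ are within $C\eta$ of constants $c_1,c_2$ in $L^1((0,1);\R/\Z)$. Define $a$ by
\[
k_1\cdot a(x(y))=c_1+w(1)y_2,\qquad k_2\cdot a(x(y))=c_2-w(1)y_1 .
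\]
The matrix $(k_i\cdot\nabla a\,k_j)_{ij}$ is skew-symmetric, hence so is $\nabla a$. The claim follows from \eqref{eq:f}.
\end{proof}

We now apply the lemma at all scales. When the energy is small, this shows that $u$ has a lifting to $\R^2$ outside a set of controlled total radius.

\begin{proposition}\label{prop:korn}
There are $L\ge1$, $\delta_0>0$ and $C$, depending only on $\bS$, with the following property. Let $Q$ be a square of side $s$, let $\cB$ be a finite family of discs, and let $\beta$ be quantized on $LQ\setminus[\cB]$. Suppose that
\begin{equation}\label{eq:small}
r(\cB)\le\delta_0s,\qquad\int_{LQ\setminus[\cB]}|\beta_\sym|^2\le\delta_0 .
\end{equation}
Then there are a countable family of discs $\cB'\supseteq\cB$ with $r(\cB')\le Cr(\cB)$ and a skew-symmetric $W$ such that
\[
\int_{Q\setminus[\cB']}|\beta-W|^2\le C\int_{Q\setminus[\cB]}|\beta_\sym|^2 .
\]
\end{proposition}

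\begin{proof}
Let $L=3L_0$. We may assume $\cB\neq\emptyset$.

\medskip\noindent\textbf{Step 1.} \emph{A stopping time.}
Choose $j_0$ such that $\delta_02^{-j_0}s$ is smaller than all radii in $\cB$. Consider the dyadic subsquares $P$ of $Q$ of generations $0,\dots,j_0$. Let $s_P$ be the side of $P$ and $r_P$ the total radius of the discs of $\cB$ that meet $LP$. Call $P$ \emph{free} if $r_P\le\delta_0s_P$ and the same holds for all ancestors of $P$. Call $P$ \emph{stopped} if it is not free but its parent is. The square $Q$ is free. It is covered by the closures of the stopped squares and of the free squares of generation $j_0$. For the latter, $LP$ meets no disc.

Let $P$ be stopped. Its parent is free, so every disc meeting $LP$ has radius at most $2\delta_0s_P$. For small $\delta_0$ these discs lie in the closed disc $D_P$ of radius $Ls_P$ concentric with $P$. Choose disjoint discs among the $D_P$ whose triples cover all of them. For the chosen ones, $\sum s_P\le\sum r_P/\delta_0\le r(\cB)/\delta_0$. Adding $\cB$, we obtain a finite family $\cB''\supseteq\cB$ which covers the stopped squares and has $r(\cB'')\le C\delta_0^{-1}r(\cB)$.

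\medskip\noindent\textbf{Step 2.} \emph{Compatible rigid motions.}
For each free $P$, Lemma \ref{lem:KP} and H\"older's inequality give a rigid motion $a_P$ with
\begin{equation}\label{eq:aP}
\fint_{3P}\|u-a_P\|_\bS\le C\sqrt{\delta_0}.
\end{equation}
If $P$ has generation $j_0$, then $u$ has a lifting $u_P\in H^1(3P;\R^2)$. In this case we choose $a_P$ by the classical Korn--Poincar\'e inequality, so that $\fint_{3P}|u_P-a_P|\le C\sqrt{\delta_0}$. We may add any vector of $\bS$ to $a_P$, provided we also add it to $u_P$.

We need an observation on affine maps $a$. If $\fint_P\|a\|_\bS$ is small enough, depending only on $\bS$, then $|a-\xi|\le b_0/10$ on $3P$ for some $\xi\in\bS$. To see this, let $s_P=1$ and $l=k_i\cdot a$. Then
\[
\Big|\fint_Pe^{2\pi il}\Big|=\prod_{j=1}^2\Big|\frac{\sin\pi\partial_jl}{\pi\partial_jl}\Big|
\]
is close to $1$. So $\nabla l$ is small, and $l$ is close to a single integer on $3P$.

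Let $\delta_0$ be small. By \eqref{eq:aP} and the observation, we can choose the lattice constants generation by generation so that
\[
|a_P-a_{\hat P}|\le b_0/10\quad\text{on }3P,
\]
where $\hat P$ is the parent of $P$. We claim that
\begin{equation}\label{eq:neighbors}
|a_P-a_{P'}|\le b_0/10\quad\text{on }3P\cap3P'
\end{equation}
whenever $P,P'$ are free, have the same generation, and have intersecting closures. This is trivial in generation $0$. If it holds for the parents, then $|a_P-a_{P'}|\le3b_0/10$ on $3P\cap3P'$. This set contains $P$. By \eqref{eq:aP} and the observation, $a_P-a_{P'}$ is within $b_0/10$ of some $\xi\in\bS$ on $3P$. Thus $|\xi|<b_0$, so $\xi=0$ and \eqref{eq:neighbors} follows.

\medskip\noindent\textbf{Step 3.} \emph{The lifting.}
Let $P,P'$ as in \eqref{eq:neighbors} have generation $j_0$. On the rectangle $3P\cap3P'$ the difference $u_P-u_{P'}$ is a constant in $\bS$. Its length is at most $b_0/10+C\sqrt{\delta_0}<b_0$, so it vanishes. Define $v=u_P$ on $P\setminus[\cB'']$ for the free squares of generation $j_0$, and $v=0$ on $[\cB'']$. Then $v\in SBV(Q;\R^2)$, its jump set lies in $\partial[\cB'']$ up to an $\cH$-null set, and $\nabla v=\beta\1_{Q\setminus[\cB'']}$. Proposition \ref{prop:CFI} and the remark following it finish the proof.
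\end{proof}

Next we replace a strain of bounded energy by one whose curl has mass $O(N)$. Write $\Omega^\alpha=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)>\alpha\}$.

\begin{proposition}\label{prop:reg}
Let $\theta+\lambda>0$ and $\sup_\e F_\e(\mu_\e,\beta_\e)<\infty$. For small $\e$ there are numbers $\alpha_\e\to0$, finite families $\cZ_\e$ covering the cores with $r(\cZ_\e)\to0$, fields $\tilde\beta_\e\in L^2(\Omega^{\alpha_\e};\R^{2\times2})$ and measures $\tilde\mu_\e$ on $\Omega$ such that
\begin{enumerate}
\item $\tilde\beta_\e=\beta_\e$ on $\Omega^{\alpha_\e}\setminus[\cZ_\e]$, and $\curl\tilde\beta_\e=\tilde\mu_\e$ in $\Omega^{\alpha_\e}$;
\item $\|(\tilde\beta_\e)_\sym\|_{L^2}\le CN$, and $|\tilde\mu_\e|(\Omega)\le\min\{CN,|\mu_\e|(\Omega)\}$;
\item $\fl{\mu_\e-\tilde\mu_\e}\le C\e N^4/\kappa^2+o(N)$.
\end{enumerate}
For any given $\Theta\in(0,\theta)$ one can also achieve $r(\cZ_\e)\le e^{-\Theta N}$.
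\end{proposition}

\begin{proof}
We omit the index $\e$. In Steps 1--3 we assume $\theta>0$. Fix $0<\Theta<\theta$ and $\delta>0$ with $\Theta+3\delta\le\theta$. Constants may depend on $\delta$ and on the energy bound. Put $\ell=\e/\kappa$ and $d=\ell N^2$. We have $|\mu|(\Omega)\le CN^2/\kappa$, so the cores have total radius at most $Cd$. For any fixed $C$ and small $\e$,
\begin{equation}\label{eq:d}
Cde^{2\delta N}\le e^{-\Theta N}.
\end{equation}

A \emph{configuration} consists of a number $\alpha\ge0$, a finite disjoint family $\cB$, and a curl-free field $\beta'\in L^2(\Omega^\alpha\setminus[\cB])$ whose circulation $\xi_B$ around each $B\in\cB$ with $B\subseteq\Omega^\alpha$ lies in $\bS$. Its \emph{energy} is $\int|\beta'_\sym|^2$. Its \emph{charge} is the measure $\sum_{B\subseteq\Omega^\alpha}\xi_B\delta_{x_B}$.

\medskip\noindent\textbf{Step 1.} \emph{Reduction to $CN^2$ discs.}
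We construct a configuration with energy at most $CN^2$ and charge $\nu_1$ such that
\begin{equation}\label{eq:conf1}
\begin{gathered}
\#\cB_1\le CN^2,\qquad\alpha_1+r(\cB_1)\le Cd,\\
|\nu_1|(\Omega)\le|\mu|(\Omega),\qquad\fl{\mu-\nu_1}\le Cd\,|\mu|(\Omega).
\end{gathered}
\end{equation}
If $\kappa\ge1$, there are at most $CN^2$ cores. We merge them into disjoint discs and take $\alpha_1=0$.

Let $\kappa<1$, so that $\e<\ell$. Consider the squares $Q$ of a grid of side $\ell$ for which $3LQ\subseteq\Omega$. Call $Q$ \emph{good} if \eqref{eq:small} holds for the square $3Q$ and the family of cores meeting $3LQ$, and \emph{bad} otherwise. Each point and each core meets a bounded number of the squares $3LQ$. So there are at most $C(N^2+d/\ell)\le CN^2$ bad squares.

For good $Q$, Proposition \ref{prop:korn} on $3Q$ gives a matrix $W_Q$ and a family $\cB'_Q$, with $\sum_Qr(\cB'_Q)\le Cd$. The function
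\[
h=\sum_{Q\text{ good}}|\beta-W_Q|^2\,\1_{3Q}
\]
is integrable, and its integral outside all discs of the families $\cB'_Q$ is at most $CN^2$. Hence the same bound holds outside finitely many of these discs. Let $\cB$ consist of these finitely many discs, the cores, and a concentric disc of radius $\ell$ for each bad square. Then $r(\cB)\le Cd$. By \eqref{eq:coarea} there is $t\in(0,1)$ such that Lemma \ref{lem:fill}(i) applies to the discs of $\cB(t)$ contained in $\Omega$, and
\begin{equation}\label{eq:goodtime}
\sum_{B\in\cB(t)}\rho_B\int_{\partial B}h\,d\cH\le CN^2 .
\end{equation}

Set $\alpha_1=2r(\cB(t))+6L\ell$ and keep only the discs of $\cB(t)$ that meet $\Omega^{\alpha_1}$. At most $Cd/\ell=CN^2$ of them have radius at least $\ell/2$. Let $B$ be one of the others. It does not meet the closure of a bad square, since that closure lies in a disc of $\cB(t)$ of radius at least $\ell$. Hence $B\subseteq3Q$ for a good $Q$, and $|\beta-W_Q|^2\le h$ on $\partial B$. By Lemma \ref{lem:fill}(i) and \eqref{eq:goodtime}, at most $CN^2$ of these small discs have $\mu(B)\ne0$. We fill the small discs with $\mu(B)=0$. This creates no curl and adds at most $CN^2$ to the energy. The remaining discs form $\cB_1$.

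The charge $\nu_1$ arises from $\mu$ by moving the atoms in each disc of $\cB(t)$ contained in $\Omega^{\alpha_1}$ to its center and deleting all other atoms. The deleted atoms are within $Cd$ of $\partial\Omega$. This proves \eqref{eq:conf1}.

\medskip\noindent\textbf{Step 2.} \emph{One round of growth.}
Take a configuration $(\alpha,\cB,\beta')$ with $n$ discs, energy $E$ and charge $\nu$. Let $m\in\mathbb N$ and $\tau\in(0,1]$. Run the ball construction for $m$ consecutive time intervals of length $\tau$. In one of them there are at most $2n/m$ mergings, and the newly covered region carries energy at most $2E/m$. Let $\cB'$ be the family at the end of this interval. Call $B\in\cB'$ \emph{regular} if it was not created by a merging in this interval. All but $2n/m$ discs are regular.

For a regular $B\subseteq\Omega^\alpha$, the field is curl-free on the outer annulus of $B$ of modulus $\tau$. Lemma \ref{lem:fill}(ii) gives
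\begin{equation}\label{eq:round}
\sum_{B\subseteq\Omega^\alpha\text{ regular}}|\xi_B|^2\le C\tau^{-4}E/m ,
\end{equation}
and the holes of these annuli can be filled at a total cost of at most $C(\tau)E/m$.

Discard the discs of $\cB'$ not contained in $\Omega^\alpha$ and put $\alpha'=\alpha+2r(\cB')$. The discarded discs do not meet $\Omega^{\alpha'}$, so we have a new configuration. Since circulations add up, its charge $\nu'$ satisfies, as in Step 1,
\begin{equation}\label{eq:roundflat}
|\nu'|(\Omega)\le|\nu|(\Omega),\qquad\fl{\nu-\nu'}\le C\alpha'|\nu|(\Omega).
\end{equation}

\noindent\textbf{Step 3.} \emph{Three rounds.}
We apply Step 2 three times. The first round is needed only for (iii). The other two follow the counting in \cite[Proposition 3.1]{Gi}.

First take $m=2\#\cB_1+1$ and $\tau=1/m$. All discs are regular, and the total radius stays below $Cd$. By \eqref{eq:round}, $|\xi_B|\le CN^5$ for each remaining disc. With \eqref{eq:conf1} and \eqref{eq:roundflat}, the new charge satisfies
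\begin{equation}\label{eq:nu2}
|\nu_2|(\Omega)\le CN^7,\qquad\fl{\mu-\nu_2}\le Cd\,|\mu|(\Omega)\le C\e N^4/\kappa^2 .
\end{equation}

Next take $m=\lfloor\delta N\rfloor$ and $\tau=1$. At most $CN$ discs are not regular. By \eqref{eq:round}, at most $CN$ of the remaining regular discs have $\xi_B\ne0$. Fill the regular ones with $\xi_B=0$ and remove them from the family. At most $C_1N$ discs remain, for some constant $C_1\ge1$.

Finally take $m=\lfloor2C_1N\rfloor+1$ and $\tau=\min\{1,\delta/(3C_1)\}$, which does not depend on $\e$. All discs are regular, and we fill all that are not discarded. Let $\tilde\beta$ be the resulting field and $\tilde\mu$ the sum of the measures created by these fillings. Since $|\xi|\le|\xi|^2/b_0$ on $\bS$, \eqref{eq:round} gives $|\tilde\mu|(\Omega)\le CN$. So (ii) holds.

Let $\cZ$ consist of the discs obtained in Step 1 and in the three rounds, including the discarded and the filled ones. Then (i) holds. The three rounds last at most $1+2\delta N$, so $r(\cZ)$ and the final $\alpha$ are bounded by \eqref{eq:d}. By \eqref{eq:roundflat} and \eqref{eq:nu2}, $\fl{\nu_2-\tilde\mu}\le Ce^{-\Theta N}N^7\to0$. This proves (iii).

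\medskip\noindent\textbf{Step 4.} \emph{The case $\theta=0<\lambda$.}
Now $|\mu|(\Omega)\le CN$, and we put $d=\e N\to0$. Consider the points $x$ with $|\mu|(B_t(x))>Nt/d$ for some $t>0$. By Vitali's lemma they are covered by discs of total radius at most $Cd$. The cover is finite, because each of the disjoint discs selected contains an atom of $\mu$. Let $\cB_0$ consist of this cover and the discs $\overline B_{2\e}(x_i)$. Then $r(\cB_0)\le Cd$.

Let $s=Md$ with $M\ge1$, and set
\[
\Lambda(x)=\int_{B_{6s}(x)}\frac{d|\mu|(y)}{|x-y|}\le2\sum_{t=6s2^{-j},\ j\ge0}\frac{|\mu|(B_t(x))}{t}.
\]
The term with radius $t$ is at most $N/d$ outside $[\cB_0]$, and its integral is at most $CNt$. Its $L^2$ norm outside $[\cB_0]$ is thus at most $CN\sqrt{t/d}$. Summing gives $\|\Lambda\|_{L^2(\Omega\setminus[\cB_0])}\le C\sqrt M\,N$.

Let $Q$ belong to a grid of side $s$, with $5Q\subseteq\Omega$. The field $\beta-G(\mu|_{5Q})$ is a gradient in $5Q\setminus K$, and $|G(\mu|_{5Q})|\le\Lambda$ on $3Q$. Set its potential to zero on $[\cB_0]$ and apply Proposition \ref{prop:CFI} on $3Q$. We obtain $W_Q$ and $\cB'_Q$ with
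\[
\int_{3Q\setminus[\cB_0\cup\cB'_Q]}|\beta-W_Q|^2\le C\int_{3Q\setminus[\cB_0]}\big(|\beta_\sym|^2+\Lambda^2\big),\qquad r(\cB'_Q)\le C\cH(3Q\cap\partial[\cB_0]).
\]
We continue as in Step 1, with no bad squares, and reach \eqref{eq:goodtime} with a constant depending on $M$. The bound $r(\cB(t))\le Cd$ holds with $C$ independent of $M$. So for a large fixed $M$ all discs have radius less than $s/2$. Put $\alpha=10s$ and fill all discs that meet $\Omega^\alpha$. This gives (i) and (ii), and $\fl{\mu-\tilde\mu}\le Cs|\mu|(\Omega)=o(N)$.
\end{proof}

\subsection{Compactness}\label{sec:comp}

\begin{proof}[Proof of Theorem \ref{thm:comp}(i) and (ii)]
\textbf{Step 1.} \emph{Convergence.}
Apply Proposition \ref{prop:reg}. Exhaust $\Omega$ by simply connected smooth domains $U_1\Subset U_2\Subset\cdots$. Proposition \ref{prop:GLP} gives $W_\e^j$ with $\|\tilde\beta_\e-W_\e^j\|_{L^2(U_j)}\le C_jN$ for small $\e$. Comparison on $U_1$ shows that $W_\e=W_\e^1$ serves for every $j$. Along a diagonal subsequence,
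\[
(\tilde\beta_\e-W_\e)/N\rightharpoonup\beta\ \text{ in }L^2_{loc},\qquad\tilde\mu_\e/N\overset*\rightharpoonup\mu\ \text{ in }\mathcal M(\Omega;\R^2),
\]
and $\curl\beta=\mu$. The area of $[\cZ_\e]$ tends to zero, so \eqref{eq:conv} follows. The fields $(\beta_\e)_\sym/N$ are bounded in $L^2(\Omega)$, and \eqref{eq:conv} identifies their weak limit as $\beta_\sym$. Weak$*$ convergence of measures implies flat convergence, by the Arzel\`a--Ascoli theorem. Thus (ii) follows from Proposition \ref{prop:reg}(iii).

\medskip\noindent\textbf{Step 2.} \emph{Integrability up to the boundary.}
The field $\beta-G\mu$ is a gradient in $\Omega$ with symmetric part in $L^{3/2}(\Omega)$. By Korn's inequality it lies in $L^{3/2}(\Omega)$. Hence $\beta\in L^1(\Omega)$, and Proposition \ref{prop:GLP} gives $\beta\in L^2(\Omega)$.

\medskip\noindent\textbf{Step 3.} \emph{The lower bound.}
Note that $g=\infty$. If $\theta=0$, the bound follows from lower semicontinuity and $|\tilde\mu_\e|(\Omega)\le|\mu_\e|(\Omega)$.

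Otherwise let $0<\Theta<\theta$. Along a subsequence realizing the lower limit, repeat Step 1 with families $\cZ'_\e$ such that $r(\cZ'_\e)\le e^{-\Theta N}$. This gives matrices $W'_\e$ and a limit $\beta'$. Comparing the two versions of \eqref{eq:conv} outside $[\cZ_\e\cup\cZ'_\e]$, we see that $(W_\e-W'_\e)/N$ is bounded and that $\beta'-\beta$ is a constant skew-symmetric matrix. Proposition \ref{prop:self} below gives the lower bound $\cE(\beta)+\int_\Omega\varphi_{\Theta,\lambda}(d\mu)$. Let $\Theta\uparrow\theta$.
\end{proof}

\subsection[The liminf-inequality]{The $\liminf$-inequality}\label{sec:liminf}

We estimate the plastic term and the crack length separately. For the first, the bound on the full strain makes the loss on thin annuli negligible.

\begin{proposition}\label{prop:self}
Let $(\mu_\e,\beta_\e)$ be admissible and $0<\Theta<\infty$. Suppose that \eqref{eq:conv} holds with skew-symmetric $W_\e$ and finite families $\cZ_\e$ which cover the cores and satisfy $r(\cZ_\e)\le e^{-\Theta N}$. Then $\mu=\curl\beta$ is a Radon measure, and
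\[
\liminf F_\e(\mu_\e,\beta_\e)\ge\cE(\beta)+\int_\Omega\varphi_{\Theta,\lambda}(d\mu).
\]
\end{proposition}

\begin{proof}
Fix open sets $U\Subset U'\Subset\Omega$, a number $0<\delta<\Theta/2$, and a finite $\lambda'\ge0$ with $\lambda'N\le\kappa$ for small $\e$. Put $\theta'=\Theta-2\delta$ and $\Phi=\varphi_{\theta',\lambda'}$. Constants may depend on these choices.

\medskip\noindent\textbf{Step 1.} \emph{Filling all holes.}
Run the ball construction from $\cZ_\e$. By \eqref{eq:coarea} and \eqref{eq:conv} there is a time $t<\delta N$ at which the discs $B$ meeting $U'$ satisfy
\[
\sum_B\rho_B\int_{\partial B}|\beta_\e-W_\e|^2d\cH\le CN
\]
and Lemma \ref{lem:fill}(i) applies to them. Fill these discs and subtract $W_\e$. The resulting field $\hat\beta_\e$ satisfies
\begin{equation}\label{eq:hat}
\hat\beta_\e/N\rightharpoonup\beta\ \text{ in }L^2(U'),\qquad\cE(\hat\beta_\e,U')\le\cE(\beta_\e)+CN .
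\end{equation}
Its curl in $U'$ is $\nu_\e=\sum_B\mu_\e(B)\1_B/|B|$, and $\sum_B|\mu_\e(B)|^2\le CN$. So at most $CN$ discs have $\mu_\e(B)\ne0$, and $|\nu_\e|(\Omega)\le\min\{CN,|\mu_\e|(\Omega)\}$. In particular $\mu$ is a measure in $U'$, and $\nu_\e/N\overset*\rightharpoonup\mu$ there.

\medskip\noindent\textbf{Step 2.} \emph{The energy near the dislocations.}
Run a new ball construction from the discs with $\mu_\e(B)\ne0$, up to the time $T=\theta'N$. The final total radius is at most $e^{-\delta N}$. Let $\mathcal D$ be the family of final discs that meet $U$; they lie in $U'$. They contain at most $CN$ annuli $A$ of the construction. On each of these, $\hat\beta_\e$ is curl-free with a circulation $\xi_A\in\bS$. Let $\tau_A$ be the modulus of $A$, which equals the lifetime of the corresponding disc.

Subadditivity of $\Phi$ and of $|\cdot|$ at each time, and Lemma \ref{lem:fill}(i), give
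\[
\sum_A\tau_A\Phi(\xi_A)\ge T\sum_{D\in\mathcal D}\Phi(\nu_\e(D)),\qquad
\sum_A\tau_A|\xi_A|\le T|\mu_\e|(\Omega),\qquad
\sum_A\tau_A|\xi_A|^2\le CN^2 .
\]
By the last bound and the Cauchy--Schwarz inequality, $\sum_A\sqrt{\tau_A}\,|\xi_A|\le CN^{3/2}$. We use \eqref{eq:annulus} and $(\tau-C_0)_+\ge\tau-\sqrt{C_0\tau}$ to obtain
\begin{align*}
\cE(\hat\beta_\e,[\mathcal D])+\kappa|\mu_\e|(\Omega)
&\ge\sum_A(\tau_A-C_0)_+\Big(\psi(\xi_A)+\frac{\lambda'}{\theta'}|\xi_A|\Big)\\
&\ge\frac1{\theta'}\sum_A(\tau_A-C_0)_+\Phi(\xi_A)
\ge N\sum_{D\in\mathcal D}\Phi(\nu_\e(D))-CN^{3/2}.
\end{align*}

\noindent\textbf{Step 3.} \emph{Passage to the limit.}
The measures $N^{-1}\sum_D\nu_\e(D)\delta_{x_D}$ converge weakly$*$ to $\mu$ in $U$. Also $N^{-1}\hat\beta_\e\1_{U\setminus[\mathcal D]}\rightharpoonup\beta$ in $L^2(U)$. By \eqref{eq:hat}, Step 2, weak lower semicontinuity of $\cE$ and Reshetnyak's lower semicontinuity theorem,
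\[
\liminf F_\e(\mu_\e,\beta_\e)\ge\cE(\beta,U)+\int_U\Phi(d\mu).
\]
Let $U\uparrow\Omega$, $\delta\to0$ and $\lambda'\uparrow\lambda$.
\end{proof}

The next proposition assigns the crack length $2\e$ to each core, as in the approximation of the Mumford--Shah functional by small balls in \cite{GMS}. We have no bound on the displacements, so we subtract piecewise constant functions, an idea taken from \cite{Fr,CC}. Our gradients are only equi-integrable, and we give a direct proof.

\begin{proposition}\label{prop:crack}
Let $(\mu_\e,\beta_\e)$ be admissible and converge to $(\mu,\beta)$. Let $n_\e$ be the number of cores, and suppose $2\e n_\e\to S<\infty$. Then $\mathcal L(\mu,\beta)\le S$. If $S=0$, then $\curl\beta=\mu$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} \emph{Displacements.}
For a finite measure $\sigma$, the distance in $L^1(\Omega)$ from $G\sigma$ to the gradients of $W^{1,1}$ functions is at most $C\fl\sigma$. Indeed, a bounded field orthogonal to all gradients is divergence-free in $\R^2$ after extension by zero. Since $\R^2\setminus\overline\Omega$ is connected, it equals $\nabla^\perp\phi$ for a Lipschitz $\phi$ vanishing outside $\Omega$. Then $\int G\sigma:\nabla^\perp\phi=-\int\phi\cdot d\sigma$, and the Hahn--Banach theorem gives the bound.

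Hence there are $w_\e\in W^{1,1}(\Omega;\R^2)$ with $G(\mu_\e/N-\mu)-\nabla w_\e\to0$ in $L^1$. It follows that
\[
P_\e:=(\beta_\e-G\mu_\e)/N+\nabla w_\e\ \rightharpoonup\ P:=\beta-G\mu\quad\text{weakly in }L^1(\Omega).
\]
In particular the $P_\e$ are equi-integrable. Outside the union $K_\e$ of the cores, $P_\e=\nabla u_\e$ for some $u_\e\in W^{1,1}_{loc}$. Set $u_\e=0$ on $K_\e$. Then $u_\e\in GSBV(\Omega)^2$, $\cH(J_{u_\e})\le2\pi\e n_\e\le C$, and $\nabla u_\e\rightharpoonup P$ in $L^1$.

\medskip\noindent\textbf{Step 2.} \emph{The limit displacement.}
Let $v_\e$ be a Borel representative of one component of $u_\e$. The functions $\arctan(v_\e(x)-v_\e(y))$ are bounded in $BV(\Omega\times\Omega)$. Along a subsequence, therefore, $v_\e(x)-v_\e(y)\to\Delta(x,y)\in[-\infty,\infty]$ for almost every $(x,y)$. Call two points $x,y$ equivalent if this limit exists and is finite. This is an equivalence relation.

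Let $U\Subset\Omega$ and let $z$ be small. Distinguishing whether the segment $[y,y+z]$ meets a core, we get
\[
\int_U|\arctan(v_\e(y+z)-v_\e(y))|\,dy\le|z|\,\|P_\e\|_{L^1}+\frac\pi2n_\e(2\e|z|+\pi\e^2).
\]
Hence $\int_U\int_{|z|<h}|\arctan\Delta(y+z,y)|\,dz\,dy\le Ch^3$ for small $h$. For almost every $y$ whose class is a null set, the inner integral equals $\pi^2h^2/2$. Letting $h\to0$, we see that almost every point has a class of positive measure.

So countably many classes $E_j$ cover almost all of $\Omega$. Choose $y_j\in E_j$ such that $\Delta(\cdot,y_j)$ exists almost everywhere, and define $v=\Delta(\cdot,y_j)$ on $E_j$. For $x,y$ outside a fixed null set, $\Delta(x,y)$ exists, and it equals $v(x)-v(y)$ whenever it is finite. Doing this for both components defines $u$.

\medskip\noindent\textbf{Step 3.} \emph{The jump set.}
We may assume that $2\e\sum_i\delta_{x_i}\overset*\rightharpoonup\sigma$, where the $x_i$ are the centers of the cores. Then $\sigma(\Omega)\le S$. Choose a convex, increasing, superlinear $H\ge0$ with $\int_\Omega H(|P_\e|)\le C$.

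Fix an open disc $U\Subset\Omega$, a unit vector $e$ and $\eta>0$. For $y\perp e$ let $U_y=U\cap(y+\R e)$, and let $m_\e(y)$ be the number of cores meeting $U_y$. Each core projects onto an interval of length $2\e$. By Fatou's lemma,
\[
m(y)=\liminf\Big(m_\e(y)+\eta\int_{U_y}H(|P_\e|)\,d\cH\Big)\quad\text{satisfies}\quad\int m\,dy\le\sigma(\overline U)+C\eta .
\]
For almost every $y$ choose a subsequence realizing $m(y)$ along which the cores meeting $U_y$ converge to at most $m(y)$ points. On a compact interval in $U_y$ avoiding these points, the derivatives of $u_\e$ are equi-integrable. Along a further subsequence the differences $u_\e(x)-u_\e(x')$ thus converge uniformly there. By Step 2 the limit is $u(x)-u(x')$ for almost all $x,x'$. So $u|_{U_y}$ is absolutely continuous away from at most $m(y)$ points, and its derivative satisfies $\eta\int_{U_y}H(|u'|)\le m(y)$.

The slicing characterization of $SBV$ \cite[Section 3.11]{AFP}, applied to the truncations, now gives $u\in GSBV(\Omega)^2$. After letting $\eta\to0$ it also gives
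\[
\int_{J_u\cap U}|\nu_u\cdot e|\,d\cH\le\sigma(\overline U),
\]
where $\nu_u$ is the normal to $J_u$. By Besicovitch's differentiation theorem, the density of $\sigma$ with respect to $\cH|_{J_u}$ is at least $|\nu_u\cdot e|$. Let $e$ range over a countable dense set. The density is then at least $1$, so $\cH(J_u)\le S$.

\medskip\noindent\textbf{Step 4.} \emph{The gradient.}
Let $v_\e$ and $v$ be as in Step 2, and let $p$ be the corresponding row of $P$. For $\chi\in C_c^1(\R)$, the functions $\chi(v_\e-v_\e(y_j))$ converge almost everywhere to $\chi(v)\1_{E_j}$. They are bounded, their jump sets have bounded length, and their approximate gradients converge weakly in $L^1$ to $\chi'(v)\1_{E_j}p$. By the closure theorem in $SBV$ \cite[Theorem 4.7]{AFP}, this is the approximate gradient of $\chi(v)\1_{E_j}$. Hence $\nabla v=p$ on each $E_j$. Thus $\nabla u=P$ and $\mathcal L(\mu,\beta)\le S$.

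If $S=0$, the truncations of $u$ lie in $W^{1,1}$ and their gradients converge to $P$ in $L^1$. Thus $\curl P=0$, that is, $\curl\beta=\mu$.
\end{proof}

\begin{proof}[Proof of the $\liminf$-inequality in Theorem \ref{thm:gamma}]
Let $(\mu_\e,\beta_\e)$ converge to $(\mu,\beta)$. We may assume that the energies converge to a finite limit. We have
\[
\liminf\frac{\cE(\beta_\e)}{N^2}\ge\cE(\beta),\qquad
\frac{\kappa|\mu_\e|(\Omega)}{N^2}\ge\frac{b_0\kappa}{2\e N^2}\cdot2\e n_\e .
\]
This settles the case $g=0$. With Proposition \ref{prop:crack} it also settles the case $0<g<\infty$.

If $g=\infty$, then $\e n_\e\to0$, so $\curl\beta=\mu$ by Proposition \ref{prop:crack}. For $\theta=0$ the claim follows from lower semicontinuity of the total variation. For $0<\Theta<\theta$, the cores have total radius at most $C\e N^2/\kappa\le e^{-\Theta N}$ for small $\e$. Apply Proposition \ref{prop:self} with $W_\e=0$ and with the cores as $\cZ_\e$, and let $\Theta\uparrow\theta$.
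\end{proof}

\subsection[The limsup-inequality]{The $\limsup$-inequality}\label{sec:limsup}

We add hollow cores and cracks to the periodic construction of \cite{GLP}. Fix $b\in\bS$ with $|b|=b_0$, and let $\gamma\subseteq\Omega$ be a compact $C^1$ arc or a circle, of length $|\gamma|$. Divide it into $2m$ equal pieces, where $|\gamma|/(2\e)<2m\le|\gamma|/(2\e)+2$, and let $z_1,\dots,z_{2m}$ be their midpoints. The \emph{chain} along $\gamma$ is the measure $\sum_i(-1)^ib\,\delta_{z_i}$. Its Burgers vectors sum to zero, and its flat norm is at most $b_0|\gamma|$. The interiors of its cores cover $\gamma$. After arbitrarily small perturbations we may assume that all atoms used below are at distinct points.

\begin{proposition}\label{prop:limsup}
If $F(\mu,\beta)<\infty$, there are admissible $(\mu_\e,\beta_\e)$ converging to $(\mu,\beta)$ such that $\beta_\e/N\to\beta$ in $L^1$ and $\limsup F_\e(\mu_\e,\beta_\e)\le F(\mu,\beta)$.
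\end{proposition}

\begin{proof}
If $\theta$ or $\lambda$ is infinite, then $\curl\beta=\mu=0$ and we take $(0,N\beta)$. Let both be finite. Call a pair \emph{elementary} if
\[
\curl\beta=f=\sum_jt_j\xi_j\1_{R_j},\qquad\mu=f+\sum_ip_i(\delta_{y_i}-\delta_{x_i}).
\]
Here the sums are finite, the $R_j\Subset\Omega$ are disjoint squares, $t_j>0$, $\xi_j\in\bS\setminus\{0\}$, $p_i\in\R^2$, and $x_i,y_i$ are the endpoints of a $C^1$ arc $\gamma_i\subseteq\Omega$. We call the last sum the \emph{dipoles}, and require it to be empty if $g=\infty$. The \emph{cost} of the pair is
\[
\mathcal K=\sum_jt_j|R_j|\big(\theta\psi(\xi_j)+\lambda|\xi_j|\big)+\sum_ig|\gamma_i| .
\]

\noindent\textbf{Step 1.} \emph{Reduction to elementary pairs.}
We approximate $(\mu,\beta)$, in the flat norm and strongly in $L^2$, by elementary pairs whose costs have upper limit at most $F(\mu,\beta)-\cE(\beta)$. We do this separately for $\beta$ and for the distribution $\mu-\curl\beta$.

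First, $\beta$ is an $L^2$ limit of fields $\beta'\in C^\infty(\overline\Omega)$. If $g=\infty$, we can also achieve $\int_\Omega\varphi_{\theta,\lambda}(\curl\beta')\le\int_\Omega\varphi_{\theta,\lambda}(d\mu)$. For this take a smooth diffeomorphism $\Psi$ of $\R^2$, close to the identity in $C^1$, with $\Psi(\overline\Omega)\subseteq\Omega$. The curl of $(\beta\circ\Psi)\nabla\Psi$ is the push-forward of $\mu$ under $\Psi^{-1}$. Mollify this field and use Jensen's inequality.

Next approximate $\curl\beta'$ in $L^2$ by a step function on disjoint squares. On each square write its value as a nearly optimal sum $\sum_{l=1}^mt_l\xi_l$ in \eqref{eq:phi}. Replace this value by a fine periodic pattern of squares on which the values $mt_l\xi_l$ occur in equal proportions. The resulting functions $f$ converge weakly in $L^2$ to the step function as the pattern is refined. The operator $G$ is compact on $L^2(\Omega)$. So $\beta'+G(f-\curl\beta')$, which has curl $f$, is close to $\beta'$ in $L^2$.

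If $g=0$, the finite measure $\mu-\curl\beta'$ is a flat limit of finite atomic measures. Each atom can be paired with an opposite atom near $\partial\Omega$. This gives the dipoles, at no cost.

If $0<g<\infty$, take a nearly optimal $u$ in the definition of $\mathcal L(\mu,\beta)$. Then $\mu-\curl\beta=-\curl\nabla u$. A componentwise truncation $w\in SBV(\Omega;\R^2)$ of $u$ has $J_w\subseteq J_u$, and $\nabla w$ is close to $\nabla u$ in $L^1$ if the truncation level is high. Since $\curl Dw=0$,
\[
\langle-\curl\nabla w,\phi\rangle=\int_{J_w}(w^+-w^-)\cdot\partial_t\phi\,d\cH
\]
for a suitably oriented unit tangent $t$. Up to a null set, $J_w$ is a countable disjoint union of Borel subsets of $C^1$ arcs. On each arc approximate the jump, extended by zero, in $L^1$ by a step function whose support is only slightly longer than the Borel subset. Keeping finitely many arcs, we approximate $-\curl\nabla w$ in the flat norm by
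\[
\phi\mapsto\sum_i\int_{\gamma_i}p_i\cdot\partial_t\phi\,d\cH=\sum_ip_i\cdot(\phi(y_i)-\phi(x_i)),
\]
where $\sum_i|\gamma_i|$ exceeds $\cH(J_u)$ by as little as we wish.

\medskip\noindent\textbf{Step 2.} \emph{Dislocations.}
Let $(\mu,\beta)$ be elementary. Put $\rho=\e$ if $\kappa\ge1$, and $\rho=\min\{\e/\kappa,1/N\}$ if $\kappa<1$. For small $\e$,
\begin{equation}\label{eq:rho}
\e\le\rho\le1/N,\qquad\log(1/\rho)\le\log^+(\kappa/\e)+\log N=(\theta+o(1))N .
\end{equation}
Let $Q_1=(-\frac12,\frac12)^2$. There is a field $\zeta_\xi$, vanishing outside $Q_1$, with
\[
\curl\zeta_\xi=\xi(\delta_0-\1_{Q_1})\ \text{ in }\R^2,\qquad\|\zeta_\xi-\eta_\xi\|_{L^2(Q_1)}\le C|\xi| .
\]
To obtain it, multiply $\eta_\xi$ by a cut-off function. The error in the curl is bounded and has mean zero, so it is the curl of a field in $H^1_0(Q_1)$.

Divide $R_j$ into $m_j^2$ equal squares $Q$, where $m_j=\lfloor(Nt_j|R_j|)^{1/2}\rfloor$. Let $x_Q$ be their centers and $s_Q\approx N^{-1/2}$ their sides, and put $\xi_Q=\xi_j$. The functions $f_\e=N^{-1}\sum_Q\xi_Q\1_Q/|Q|$ converge uniformly to $f$. Hence $\beta'_\e=\beta+G(f_\e-f)\to\beta$ in $L^2$. With
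\[
Y_\e(x)=\sum_Q\frac1{s_Q}\zeta_{\xi_Q}\Big(\frac{x-x_Q}{s_Q}\Big)
\]
we have $\curl(N\beta'_\e+Y_\e)=\sum_Q\xi_Q\delta_{x_Q}$. Let $Y'_\e$ be $Y_\e$ set to zero on the discs $B_\rho(x_Q)$. Then $\|Y'_\e\|_{L^1}\le C\sqrt N$. By \eqref{eq:rho} and the homogeneity of $\eta_\xi$,
\begin{equation}\label{eq:Y}
\limsup\frac{\cE(Y'_\e)}{N^2}\le\theta\sum_jt_j|R_j|\psi(\xi_j),\qquad\limsup\frac{\|Y'_\e\|^2_{L^2}}{N^2}\le C\mathcal K,
\end{equation}
where the last constant depends only on $\mathcal C$. In particular $Y'_\e/N\rightharpoonup0$ in $L^2$.

If $\kappa\ge1$, let $\mu_\e=\sum_Q\xi_Q\delta_{x_Q}$. If $\kappa<1$, replace each $\xi_Q\delta_{x_Q}$ by the chain along $\partial B_\rho(x_Q)$ together with an atom $\xi_Q$ on this circle. This changes $\mu_\e$ by at most $CN\rho\le C$ in the flat norm. It raises $\kappa|\mu_\e|(\Omega)$ by at most $CN\kappa\rho/\e\le CN$.

Let $\beta_\e$ be $N\beta'_\e+Y_\e$ set to zero on the discs $B_\rho(x_Q)$ and on all cores. This pair is admissible. For $\kappa\ge1$ this is clear. For $\kappa<1$, a Jordan curve avoiding the cores cannot meet any $\partial B_\rho(x_Q)$. If it lies inside such a circle, it encloses no atom and $\beta_\e$ vanishes near it. Otherwise it encloses each $\overline B_\rho(x_Q)$ entirely or not at all, and its circulation is that of $N\beta'_\e+Y_\e$.

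\medskip\noindent\textbf{Step 3.} \emph{Cracks.}
If there are dipoles, then $g<\infty$ and $\lambda=0$. For each $i$ add to $\mu_\e$ the chain along $\gamma_i$ and the measure $\xi_i^\e(\delta_{y_i}-\delta_{x_i})$, where $\xi_i^\e\in\bS$ and $|\xi_i^\e-Np_i|\le C$. Set $\beta_\e=0$ on the new cores. For each $i$ these cores have a connected union, and their Burgers vectors sum to zero. So the pair remains admissible. The energy $F_\e$ increases by at most
\[
\frac\kappa{N^2}\sum_i\Big(\frac{b_0|\gamma_i|}{2\e}+CN\Big)\to\sum_ig|\gamma_i| .
\]

\noindent\textbf{Step 4.} \emph{Conclusion.}
We have $\mu_\e/N\to\mu$ in the flat norm. The field $\beta_\e$ is $N\beta'_\e+Y'_\e$ set to zero on a set whose area tends to zero, so $\beta_\e/N\to\beta$ in $L^1$. In $\cE(\beta'_\e+Y'_\e/N)$ the mixed term tends to zero. Also $\kappa N^{-2}\sum_Q|\xi_Q|\to\lambda\sum_jt_j|R_j||\xi_j|$. With \eqref{eq:Y} we obtain
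\[
\limsup F_\e(\mu_\e,\beta_\e)\le\cE(\beta)+\mathcal K,\qquad\limsup\|\beta_\e/N\|_{L^2}^2\le\|\beta\|^2_{L^2}+C\mathcal K .
\]
For a general pair we use Step 1 and take a diagonal sequence with respect to the flat norm and the $L^1$ norm. By the second bound it can be chosen with $\beta_\e/N$ bounded in $L^2$, so it also converges weakly in $L^2$.
\end{proof}

This completes the proof of Theorem \ref{thm:gamma}.

\subsection{Necessity of the Compactness Conditions}\label{sec:sharp}

\begin{proof}[Proof of Theorem \ref{thm:comp}(iii)]
Let $\theta=\lambda=0$ and let $J$ be the rotation by $\pi/2$. For $\beta^j(x)=jx_1J$ and $\mu^j=\curl\beta^j$ we have $F(\mu^j,\beta^j)=0$ and $\fl{\mu^j}=cj$ with $c>0$. Proposition \ref{prop:limsup} and a diagonal argument give $j_\e\to\infty$ and admissible pairs with
\[
F_\e(\mu_\e,\beta_\e)+\fl{\mu_\e/N-\mu^{j_\e}}+\|\beta_\e/N-\beta^{j_\e}\|_{L^1}\to0 .
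\]
Thus $\fl{\mu_\e/N}\to\infty$. For any matrices $W_\e$ we have $|\beta_\e-W_\e|/N\to\infty$ in measure. This rules out \eqref{eq:conv} with $r(\cZ_\e)\to0$.

Now let $\kappa^2\le C\e N^3$. Fix $x\in\Omega$ and put $y_\e=x+\sqrt{\e N}\,e_1$. Let $\mu_\e$ be the chain along $[x,y_\e]$ plus $\lceil\sqrt{N/\e}\,\rceil\,b\,(\delta_{y_\e}-\delta_x)$. The cores have a connected union and the Burgers vectors sum to zero, so $(\mu_\e,0)$ is admissible. Moreover
\[
F_\e(\mu_\e,0)\le C\kappa N^{-2}\sqrt{N/\e}\le C .
\]
But $\mu_\e/N\to-b\,\partial_1\delta_x$ in the sense of distributions, and this limit is not a measure.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADLPP} Alicandro, R., De Luca, L., Lazzaroni, G., Palombaro, M., Ponsiglione, M.: Coarse-graining of a discrete model for edge dislocations in the regular triangular lattice. arXiv:2201.05901

\bibitem{ADPP} Alicandro, R., De Luca, L., Palombaro, M., Ponsiglione, M.: $\Gamma$-convergence analysis of the nonlinear self-energy induced by edge dislocations in semi-discrete and discrete models in two dimensions. arXiv:2305.02130

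\bibitem{ACFS} Almi, S., Caponi, M., Friedrich, M., Solombrino, F.: A fractional approach to strain-gradient plasticity: beyond core-radius of discrete dislocations. arXiv:2406.08023

\bibitem{AFP} Ambrosio, L., Fusco, N., Pallara, D.: Functions of Bounded Variation and Free Discontinuity Problems. Oxford University Press (2000)

\bibitem{BLR} Blum, M., Luby, M., Rubinfeld, R.: Self-testing/correcting with applications to numerical problems. J. Comput. System Sci. \textbf{47}, 549--595 (1993)

\bibitem{CCS} Cagnetti, F., Chambolle, A., Scardia, L.: Korn and Poincar\'e--Korn inequalities for functions with a small jump set. Math. Ann. \textbf{383}, 1179--1216 (2022)

\bibitem{CCF} Chambolle, A., Conti, S., Francfort, G.: Korn--Poincar\'e inequalities for functions with a small jump set. Indiana Univ. Math. J. \textbf{65}, 1373--1399 (2016)

\bibitem{CC} Chambolle, A., Crismale, V.: A general compactness theorem in $G(S)BD$. cvgmt preprint 5751

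\bibitem{CFI} Conti, S., Focardi, M., Iurlano, F.: Integral representation for functionals defined on $SBD^p$ in dimension two. Arch. Ration. Mech. Anal. \textbf{223}, 1337--1374 (2017)

\bibitem{CDS} Crismale, V., De Luca, L., Scala, R.: Approximation of topological singularities through free discontinuity functionals: the critical and super-critical regimes. arXiv:2407.08285

\bibitem{DGP} De Luca, L., Garroni, A., Ponsiglione, M.: $\Gamma$-convergence analysis of systems of edge dislocations: the self energy regime. Arch. Ration. Mech. Anal. \textbf{206}, 885--910 (2012)

\bibitem{DSV} De Luca, L., Scala, R., Van Goethem, N.: A new approach to topological singularities via a weak notion of Jacobian for functions of bounded variation. Indiana Univ. Math. J. \textbf{73} (2024)

\bibitem{FPP} Fanzon, S., Palombaro, M., Ponsiglione, M.: Derivation of linearized polycrystals from a two-dimensional system of edge dislocations. SIAM J. Math. Anal. \textbf{51}, 3956--3981 (2019)

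\bibitem{Frank} Frank, F.C.: Capillary equilibria of dislocated crystals. Acta Cryst. \textbf{4}, 497--501 (1951)

\bibitem{Fr} Friedrich, M.: A compactness result in $GSBV^p$ and applications to $\Gamma$-convergence for free discontinuity problems. Calc. Var. Partial Differential Equations \textbf{58}, 86 (2019)

\bibitem{GLP} Garroni, A., Leoni, G., Ponsiglione, M.: Gradient theory for plasticity via homogenization of discrete dislocations. J. Eur. Math. Soc. \textbf{12}, 1231--1266 (2010)

\bibitem{Gi} Ginster, J.: Plasticity as the $\Gamma$-limit of a two-dimensional dislocation energy: the critical regime without the assumption of well-separateness. Arch. Ration. Mech. Anal. \textbf{233}, 1253--1288 (2019). Numbering as in arXiv:1805.12195

\bibitem{GMS} Grasmair, M., Muszkieta, M., Scherzer, O.: An approach to the minimization of the Mumford--Shah functional using $\Gamma$-convergence and topological asymptotic expansion. arXiv:1103.4722

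\bibitem{Hy} Hyers, D.H.: On the stability of the linear functional equation. Proc. Natl. Acad. Sci. USA \textbf{27}, 222--224 (1941)

\bibitem{Je} Jerrard, R.L.: Lower bounds for generalized Ginzburg--Landau functionals. SIAM J. Math. Anal. \textbf{30}, 721--746 (1999)

\bibitem{MSZ} M\"uller, S., Scardia, L., Zeppieri, C.I.: Geometric rigidity for incompatible fields and an application to strain-gradient plasticity. Indiana Univ. Math. J. \textbf{63}, 1365--1396 (2014)

\bibitem{Sa} Sandier, E.: Lower bounds for the energy of unit vector fields and applications. J. Funct. Anal. \textbf{152}, 379--403 (1998)

\end{thebibliography}

\end{document}
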